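\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\f}{\varphi}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bL}{\mathbf L}
\newcommand{\bQ}{\mathbf Q}
\def\O{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\h}{\operatorname{h}}
\def\H{\operatorname{H}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Ms}{\operatorname{M}^{s}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\length}{\operatorname{length}}
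\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ses}[3]{0\to{#1}\to{#2}\to{#3}\to 0}

\begin{document}

\title[Sheaves on space curves of degree at most six]{Moduli of sheaves supported on space curves of degree at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Chung and Maican showed that the moduli space of stable sheaves on $\PP^3$ with Hilbert polynomial $4m+1$ has three irreducible components. We find the irreducible components for every Hilbert polynomial $dm+\chi$ with $d\le 6$. We also decide, for all $d$ and $\chi$, whether every stable sheaf is a limit of line bundles on smooth curves. This happens exactly when $d\le4$, or when $d\in\{5,6\}$ and $d$ divides $\chi$. The proof uses a sharp bound valid in all degrees: each component has dimension at least $4d$.
\end{abstract}

\maketitle

\section{Introduction}
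\subsection{Motivations and results}
We work over $\CC$. Let $\M(dm+\chi)$ be Simpson's moduli space \cite{Sim} of semistable sheaves on $\PP^3$ with Hilbert polynomial $dm+\chi$, and let $\Ms(dm+\chi)$ be its stable locus. The analogous spaces on $\PP^2$ are irreducible \cite{LeP}. On $\PP^3$ curves of different genera contribute different components, and one also has to account for sheaves on very singular or non-reduced curves.

Freiermuth and Trautmann \cite{FT} found the two components of $\M(3m+1)$. Choi, Chung and Maican \cite{CCM} proved by wall crossing that $\M(4m+1)$ has three components, which come from rational, elliptic and plane quartics. Maican \cite{Mai} gave a second proof. Jardim, Maican and Tikhomirov \cite{JMT} then found the components of $\M(dm)$ for $d\le4$. As far as we know, the problem has remained open for $4m+2$ and for all $d\ge5$.

\begin{definition}
\hfill
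\begin{itemize}
\item A sheaf is \emph{planar} if a non-zero linear form annihilates it.
\item A sheaf is \emph{smoothable} if it is a flat limit of line bundles on smooth curves in $\PP^3$.
\end{itemize}
\end{definition}

Our main theorem treats all Euler characteristics up to degree six.

\begin{theorem}\label{thm:main}
Let $d\le6$ and $\chi\in\mathbb Z$. The irreducible components of $\Ms(dm+\chi)$ are the closures of the sets of stable line bundles on the following curves.
\begin{enumerate}
\item $\bP$: smooth plane curves. The dimension is $d^2+4$ (it is $4$ if $d=1$).
\item $\bS_g$, for $0\le g\le d-3$ and for $(d,g)=(6,4)$: smooth connected non-planar curves of genus $g$. The dimension is $4d+g$.
\item $\bL$, if $d\in\{5,6\}$ and $d\nmid\chi$: unions of a smooth plane curve of degree $d-1$ and a line, meeting at a single node. The dimension is $23$ for $d=5$ and $32$ for $d=6$.
\item $\bQ$, if $d=6$ and $3\nmid\chi$: unions of a smooth plane quartic and a smooth conic, meeting at a single node. The dimension is $27$.
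\end{enumerate}
\end{theorem}

For $4m+1$ this is \cite[Theorem 1.1]{CCM}, which we do not use.

\begin{corollary}\label{cor:ss}
For $d\le6$ the components of $\M(dm+\chi)$ correspond, by taking direct sums, to the unordered tuples of components from Theorem \ref{thm:main} having slope $\chi/d$ and total degree $d$. In particular their number is as follows.
\[
\begin{array}{cccccccc}
4m+2&5m&5m+1&5m+2&6m&6m+1&6m+2&6m+3\\ \hline
4&14&5&5&27&8&11&11
\end{array}
\]
\end{corollary}

The theorem of \cite{CCM} says in effect that all sheaves in $\M(4m+1)$ are smoothable. We determine the exact range of this statement.

\begin{theorem}\label{thm:smooth}
Let $d\ge1$ and $\chi\in\mathbb Z$. All sheaves in $\Ms(dm+\chi)$ are smoothable if and only if either $d\le4$, or $d\in\{5,6\}$ and $d\mid\chi$.
\end{theorem}

For $d\ge7$ we do not obtain a list of components. We do have the following bound, which is attained by the line bundles on smooth rational curves.

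\begin{theorem}\label{thm:lower}
For all $d$ and $\chi$, every irreducible component of $\Ms(dm+\chi)$ has dimension at least $4d$.
\end{theorem}

We study only the general sheaf of a component, so no classification of all stable sheaves is needed. In \S\ref{sec:review} we prove Theorem \ref{thm:lower} by restricting to an anticanonical surface, a device familiar from Donaldson--Thomas theory \cite{Tho}. In \S\ref{sec:red} we smooth sheaves on reduced curves. There we combine the deformation of Hilbert--Burch matrices \cite{Sch} with the dual description of stable pairs (cf.\ \cite[Appendix B]{PT}). In \S\ref{sec:plane} we deform sheaves with a large planar part by passing to the image of a linear form, in the spirit of the reduction of Kraft and Procesi for nilpotent matrices \cite{KP}. In \S\ref{sec:nonred} we exclude the remaining non-reduced supports by comparing a dimension count with Theorem \ref{thm:lower}. The proofs are completed in \S\ref{sec:main}.

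\section{Review of families of sheaves}\label{sec:review}
\subsection{General framework}
A one-dimensional sheaf $F$ has a \emph{cycle} $\sum n_iC_i$, where $n_i$ is its length at the generic point of the integral curve $C_i$. The degree of the cycle is $\mult(F)$, and the slope is $\mu(F)=\chi(F)/\mult(F)$. A stable sheaf is pure, has connected support and has only scalar endomorphisms.

For subsets of $\Ms(dm+\chi)$, dimension has its usual meaning. Other bounded constructible sets of sheaves are measured in the stack of coherent sheaves, and we then speak of \emph{stack dimension}. A single sheaf $G$ has stack dimension $-\hom(G,G)$, and a subset $Y\subset\Ms(dm+\chi)$ has stack dimension $\dim Y-1$. If pairs $(G',G'')$ range over a set of stack dimension $a$ on which $\ext^1(G'',G')-\hom(G'',G')\le c$, then the extensions of $G''$ by $G'$ form a set of stack dimension at most $a+c$.

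Let $H=\{x=0\}$ be a plane and $o\notin H$ a point. The projection $\pi\colon\PP^3\setminus\{o\}\to H$ identifies its source with the total space of $\O_H(1)$. So a sheaf $F$ whose support avoids $o$ is the same as a pair $(G,\f)$, where $G=\pi_*F$ and $\f\colon G\to G(1)$ is multiplication by $x$. This also holds in families.

We use three known results.
\begin{itemize}
\item A non-planar locally Cohen--Macaulay curve in $\PP^3$ of degree $e\ge3$ has $p_a\le\binom{e-2}2$ (\cite[Theorem 3.3]{Har94}).
\item The compactified Jacobian of an integral curve with planar singularities has dimension $p_a$ (\cite{AIK}).
\item The variety of commuting pairs of $\ell\times\ell$ matrices is irreducible of dimension $\ell^2+\ell$ (\cite{MT}). The variety of commuting triples is irreducible for $\ell\le10$ (\cite{Siv}). Hence, for $\ell\le10$, the Quot scheme of length $\ell$ quotients of a free sheaf on $\mathbb A^3$ is irreducible (see \cite[\S3]{JS}).
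\end{itemize}

\subsection{The dimension of the components}
\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $F$ be stable, and let $S$ be a smooth quartic surface containing no component of its support. Near $F$, restriction to $S$ is a morphism $\rho$ from the stack $\mathfrak M$ of stable sheaves to the stack $\mathfrak C$ of sheaves of length $4d$ on $S$. The stack $\mathfrak C$ is locally modelled on commuting pairs of matrices modulo conjugation, so it has pure dimension $4d$.

Put $e_i=\ext^i(F,F(-4))$. We claim that $\rho$ has relative infinitesimal automorphisms, deformations and obstructions in $\Ext^i(F,F(-4))$ for $i=0,1,2$. Take a finite locally free resolution $E^\bullet$ of $F$. Its restriction to $S$ resolves $F|_S$. The deformations of $F$ and of $F|_S$ are governed by the Dolbeault differential graded Lie algebras of $\mathcal End(E^\bullet)$ and $\mathcal End(E^\bullet|_S)$ (\cite{FIM}). Restriction maps the first onto the second, and its kernel has cohomology $\Ext^*(F,F(-4))$. The claim follows.

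Since $e_0=0$, the pull-back of $\rho$ to a smooth chart $B$ of $\mathfrak C$ is an algebraic space near $F$. Its complete local ring is the quotient of a power series ring over $\widehat\O_B$ in $e_1$ variables by at most $e_2$ equations. Thus
\[
\dim_F\mathfrak M\ge4d+e_1-e_2.
\]
Riemann--Roch gives $e_0-e_1+e_2-e_3=0$, and Serre duality gives $e_3=\hom(F,F)=1$. Hence $\dim_F\mathfrak M\ge4d-1$ for every $F$, as required.
\end{proof}

\section{The sheaves supported on reduced curves}\label{sec:red}

For a reduced curve $C$ with normalization $\widetilde C$ we put $\delta(C)=\length(\O_{\widetilde C}/\O_C)$.

\begin{proposition}\label{prop:red}
Let $C\subset\PP^3$ be a reduced curve with $\H^1(T_{\PP^3}|_C)=0$ and $\delta(C)\le10$. Then every torsion-free sheaf $F$ of rank one on $C$ is smoothable.
\end{proposition}

\begin{proof}
We first smooth $F$ near the singular points of $C$. At such a point $p$, let $M=\Hom(F_p,\omega_{C,p})$. A general $s\in M$ generates $M\O_{\widetilde C}$, so $\O_Cs\subset M\subset\O_{\widetilde C}s$. Dualizing $\O_Cs\subset M$ at each $p$, we obtain a quotient $\omega_C\to Q$ of length $\ell\le\delta(C)$ whose kernel is locally isomorphic to $F$.

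On a chart $\mathbb A^3$ containing the singular points, take a Hilbert--Burch resolution
\[
0\to\O\to(a+1)\O\xrightarrow{u}a\O\to\omega_C\to0,
\]
and let $q\colon a\O\to Q$ be the induced quotient. Consider all pairs $(q',u')$ in which $q'$ is a length $\ell$ quotient of $a\O$ and $u'$ is a matrix of polynomials of degree at most $n$ with $q'u'=0$. For $n\gg0$ they form a vector bundle over the Quot scheme, hence an irreducible space. The condition that the homogenization of $u'$ degenerates along a smooth curve in $\PP^3$ is open. It is satisfied by some pair: take $u'$ general and $q'$ supported at $\ell$ points of its curve. So $(q,u)$ is a limit of such pairs. The kernels of $\operatorname{Coker}(u')\to Q'$ then give a one-parameter flat deformation of $F$ near each singular point, whose other fibers are line bundles on smooth curves.

Next we glue. Cover $\PP^3$ by small affine open sets $U_i$ so that each singular point lies in only one of them. Let $\cF_i$ be the deformation of $F|_{U_i}$ over $\CC[[t]]$ just constructed if $U_i$ contains a singular point, and the trivial deformation otherwise. Let $\mathcal T$ be the image of the natural $\O$-linear map $T_{\PP^3}\to\mathcal Ext^1(F,F)$. It is a quotient of $T_{\PP^3}|_C$, so $\H^1(\mathcal T)=0$. It equals $\mathcal Ext^1(F,F)$ away from the singular points, and in particular on the overlaps.

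Suppose that modulo $t^n$ we have a deformation $\cF$ of $F$, deformations $g_i$ of the identity maps of the $U_i$, and isomorphisms $\cF|_{U_i}\simeq g_i^*\cF_i$. Lift the $g_i$ modulo $t^{n+1}$. The differences of the local liftings $g_i^*\cF_i$ form a \v Cech cocycle with values in $\mathcal T$. It is a coboundary, so it vanishes after we correct each $g_i$ by $t^n$ times a vector field. The local liftings then glue, because $\H^2(\mathcal End(F))=0$.

By Grothendieck's existence theorem we get a flat family $\cF$ over $\CC[[t]]$. The locus where its Fitting support is not a smooth relative curve is cut out by the Fitting ideal and its $2\times2$ Jacobian minors. This ideal is compatible with completion and with the $g_i$, so it contains a power of $t$ at every point of the special fiber. By properness the locus misses the generic fiber, which is therefore a line bundle on a smooth curve.
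\end{proof}

\begin{lemma}\label{lem:curves}
Let $C$ be a reduced connected non-planar curve of degree $d\le6$ that contains no plane curve of degree at least $4$. Then either $\H^1(\O_C(1))=0$ and $p_a(C)\le d-3$, or $(d,p_a(C))=(6,4)$ and $\omega_C\simeq\O_C(1)$. In both cases Proposition \ref{prop:red} applies to $C$.
\end{lemma}

\begin{proof}
Riemann--Roch and $\h^0(\O_C(1))\ge4$ give $p_a(C)\le d-3+\h^1(\O_C(1))$. Suppose that $\sigma\ne0$ is a section of $\omega_C(-1)$. Let $D$ be the union of the components on which it does not vanish identically. Then $\O_D\subset\omega_D(-1)$, so $2p_a(D)-2\ge\deg D$. By the hypothesis and the genus bound, this forces $D=C$, $d=6$ and $4\le p_a(C)\le6$. In the same way a section of $\omega_C(-2)$ would force $p_a(C)\ge7$, so $\H^1(\O_C(2))=0$.

Let $W$ be a general plane section of $C$. It is not collinear, because $\H^0(I_C(1))=\H^1(I_C)=0$. By the sequence $\ses{\O_C(1)}{\O_C(2)}{\O_W}$, restriction to $W$ embeds $\H^0(\omega_C(-1))$ in the space of linear relations among the six conditions that $W$ imposes on conics. If that space had dimension at least two, $W$ would lie on a pencil of conics, so five of its points would be collinear. The sixth point would occur in no relation, although $\sigma$ vanishes nowhere on $W$. Hence $\h^0(\omega_C(-1))=1$. It follows that $p_a(C)=4$ and that $\sigma$ is an isomorphism.

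By the Euler sequence, $\H^1(T_{\PP^3}|_C)$ is dual to the kernel of
\[
\H^0(\O_{\PP^3}(1))\otimes\H^0(\omega_C(-1))\to\H^0(\omega_C),
\]
which is zero in both cases. Finally $\delta(C)\le p_a(C)+d-1\le9$.
\end{proof}

\section{The sheaves with a large planar part}\label{sec:plane}

We start with a Bertini statement in a plane $H$.

\begin{lemma}\label{lem:bertini}
Let $N$ be a pure one-dimensional sheaf on $H$, let $\Sigma,\Sigma'\subset H$ be disjoint finite sets, and let $N\to\O_\Sigma$ be a surjection with kernel $K$. If $\Hom(K,N(-2))=0$, then this surjection is a limit of surjections $N'\to\O_\Sigma$ in which $N'$ is a line bundle on a smooth curve in $H\setminus\Sigma'$. In particular, stable planar sheaves are smoothable.
\end{lemma}

\begin{proof}
Choose a surjection $V=a\O_H(-n)\to N$ with $n\gg0$. Its kernel $E$ is locally free of rank $a$. Let $W$ be the kernel of $V\to\O_\Sigma$, so that $W/E=K$. We have
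\[
\H^1(E^*\otimes K(-1))\simeq\Ext^2_H(N,K(-1))\simeq\Hom(K,N(-2))^*=0,
\]
so $E^*\otimes K$ is $0$-regular. Hence the Quot scheme of $W$ is smooth at $K$, and its tangent space $\Hom(E,K)$ maps onto $\Hom(E|_p,K|_p)$ for every $p\in H$. The same holds for the nearby subsheaves $E'\subset W$. This says that, for each $p$, the linear map $E'|_p\to W|_p$, taken up to automorphisms of its source, is a submersive function of $E'$.

By generic smoothness, the determinant of a general $E'\to V$ defines a curve that is smooth outside $\Sigma$, and this curve avoids $\Sigma'$. At $p\in\Sigma$ we have $W_p\simeq\mathfrak m_p\oplus(a-1)\O_p$. The linear term of the determinant at $p$ depends only on $E'|_p\to W|_p$, and it is non-zero when this map is general. So the curve is smooth, and $N'=V/E'$ is a line bundle on it.
\end{proof}

Now let $F$ be stable of multiplicity $d$, and let $H=\{x=0\}$. Let $K$ and $B$ be the kernel and the image of $x\colon F\to F(1)$, and let $A\subset F$ be the saturation of $B(-1)$. Put
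\[
N=F/A,\qquad T=A(1)/B,\qquad r=\mult(A).
\]
Then $K$ and $N$ are pure $\O_H$-modules of multiplicity $d-r$, and $T$ is an $\O_H$-module of finite length. In the rest of this section we assume that $1\le r\le d-2$.

\begin{lemma}\label{lem:van}
We have $\length(T)<r$, and $\Hom(K,N(-j))=0$ for $j\ge r$.
\end{lemma}

\begin{proof}
The function $\theta=\chi-\mu(F)\mult$ vanishes on $F$ and is negative on its non-zero proper subsheaves. Hence $0<\theta(B)-\theta(A)=r-\length(T)$.

Let $I$ be the image of a non-zero map $K\to N(-j)$. Then $\theta(I)\ge\theta(K)=-\theta(B)$, with equality only if $I\simeq K$. The preimage of $I(j)$ in $F$ gives $\theta(A)+\theta(I)+j\mult(I)\le0$. Thus $j\mult(I)\le r$, with equality only if $I\simeq K$. This is impossible, since $j\ge r$ and $\mult(K)\ge2$.
\end{proof}

\begin{lemma}\label{lem:lift}
Assume that $r\le3$. Let $A_t(1)\to T_t$ be a flat deformation of $A(1)\to T$ over a smooth curve, with $xT_t=0$. Then, \'etale locally on the curve, it is the pair attached as above to a flat deformation $F_t$ of $F$.
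\end{lemma}

\begin{proof}
Let $B_t$ be the kernel of $A_t(1)\to T_t$. Multiplication by $x$ gives a map $A_t\to B_t$ that deforms the composition $A\to F\to B$. We project to $H$ from a general point and regard all these sheaves as sheaves on $H$.

Choose a surjection $V=a\O_H(-n)\to F$ with $n\gg0$, and extend $V\to B$ to $V\to B_t$. The kernels $W_t$ of the surjections $A_t\oplus V\to B_t$ form a flat family. Let $E$ be the kernel of $A\oplus V\to F$. Then $W_0/E=K$, and $E$ is isomorphic to the kernel of $V\to N$. By Lemma \ref{lem:van},
\[
\Ext^1_H(E,K)\simeq\Ext^2_H(N,K)\simeq\Hom(K,N(-3))^*=0.
\]
So the relative Quot scheme of $W_t$ is smooth over the base at $K$, and $E$ extends to $E_t\subset W_t$ with flat quotient. The family $G_t=(A_t\oplus V)/E_t$ is flat, and $A_t\to B_t$ factors through it. Let $F_t$ be the sheaf on $\PP^3$ defined by
\[
\f_t\colon G_t\to B_t\subset A_t(1)\to G_t(1).
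\]
Then $F_0=F$. The maps $A_t\to F_t\to B_t$ commute with $x$, so they are maps of sheaves on $\PP^3$. For $t$ near $0$ the first is injective with pure cokernel and the second is surjective. This proves the lemma.
\end{proof}

\begin{proposition}\label{prop:plane}
If $r\le2$, then $F$ is a limit of line bundles on nodal curves $P\cup R$. Here $P\subset H$ is smooth of degree $d-r$, and $R$ is a line, a smooth conic or a pair of skew lines, transverse to $H$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:van}, $T=0$ or $T=\CC_p$. We first deform $A(1)\to T$, keeping $T$ fixed, so that $A$ becomes a line bundle on a smooth curve $R$. If $A$ is planar, then Lemma \ref{lem:bertini} does this, because $\Hom(B,A(-1))\subset\Hom(F,F(-1))=0$. If $A$ is supported on two skew lines there is nothing to do.

Otherwise $A$ is non-planar and there is a sequence
\[
\ses{\O_L(b)}{A}{\O_L(a)}
\]
for a line $L=\{u=v=0\}$. There are non-zero maps $\O_L(b)\to F\to\O_L(a+1)$, so $b\le a$ by stability. The forms $u$ and $v$ act through sections $l_1,l_2$ of $\O_L(b-a+1)$, which are independent because $A$ is non-planar. Hence $b=a$, and $l_1,l_2$ have no common zero. Then $A$ is a line bundle on the divisor $2L$ of the smooth quadric $l_2u=l_1v$. It deforms to a line bundle on $L\cup L'$, with $L'$ in the same ruling, and the quotient $T$ deforms with it.

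A general projective transformation fixing the support of $T$ makes $R$ transverse to $H$. By Lemma \ref{lem:lift} we may therefore assume that $A$ itself is a line bundle on such a curve $R$. Then $B$ is also a line bundle on $R$, we have $A\cap K=0$, and $N/K\simeq B/A\simeq\O_\Sigma$ for some $\Sigma\subset R\cap H$. Moreover $F$ is the fiber product of $N$ and $B$ over $\O_\Sigma$. By Lemma \ref{lem:van} we may deform $N\to\O_\Sigma$ as in Lemma \ref{lem:bertini}, with $\Sigma'=(R\cap H)\setminus\Sigma$. The deformed fiber product is a line bundle on a curve $P\cup R$.
\end{proof}

\section{The sheaves supported on non-reduced curves}\label{sec:nonred}

This section proves the following.

\begin{proposition}\label{prop:nonred}
Let $d\le6$, let $Z$ be an irreducible component of $\Ms(dm+\chi)$, and let $\Gamma=\sum n_iC_i$ be the cycle of a general $F\in Z$. If $\Gamma_{\rm red}=\bigcup C_i$ contains no plane curve of degree at least $4$, then $\Gamma$ is reduced.
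\end{proposition}

We assume throughout that $\Gamma$ satisfies the hypothesis and is not reduced, and we derive a contradiction.

\subsection{Double cubics}
Suppose that $\Gamma=2C$ for an integral cubic $C$ in a plane $H$. Then $F$ is not planar, by Lemma \ref{lem:bertini}, so $r=3$ in the notation of \S\ref{sec:plane}. Since $T$ has length at most two, it is an $\O_\ell$-module for a line $\ell\subset H$. The projective transformations fixing $\ell$ pointwise deform $A(1)\to T$ and move $A$ out of $H$. By Lemma \ref{lem:lift}, $F$ deforms to sheaves supported on two different cubics. This contradicts the generality of $F$.

Suppose that $\Gamma=2C$ for a twisted cubic $C\simeq\PP^1$. Then $F$ is an extension of $\O_{\PP^1}(a)$ by $\O_{\PP^1}(a-j)$ with $j\ge1$. It is not a vector bundle on $C$, because it is stable. As the normal bundle of $C$ is $2\O_{\PP^1}(5)$, this forces $j\le5$. The extension group has dimension at most $(j-1)+2(6-j)\le10$. So $\dim Z\le12+9<24$, which contradicts Theorem \ref{thm:lower}.

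From now on, the multiple components of $\Gamma$ are therefore lines or conics.

\subsection{Sheaves with a given cycle}
Put $d_i=\deg C_i$ and $d_0=\sum d_i$, and let $\pi$ be the projection from a general point $o$. For $i\ne j$ let $h_{ij}$ be the part of the intersection number $\pi(C_i)\cdot\pi(C_j)=d_id_j$ that lies outside $\pi(C_i\cap C_j)$. The weighted number of apparent double points is
\[
h(\Gamma)=\sum_{i<j}n_in_jh_{ij}+\sum_i\left(\binom{d_i-1}2-p_a(C_i)\right).
\]
All its terms are non-negative. We use the same notation for subcurves of $\Gamma_{\rm red}$, and we note three properties.
\begin{enumerate}
\item[(a)] If $C_i$ is a line, then $h_{ij}$ is the degree of the projection of $C_j$ from $C_i$.
\item[(b)] If $C_i$ and $C_j$ are smooth, then $h_{ij}=d_id_j-\length(C_i\cap C_j)$.
\item[(c)] A reduced curve $D$ of degree $e$ with at worst double points satisfies $h(D)=\binom{e-1}2-p_a(D)$.
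\end{enumerate}
For (a), intersect $C_j$ with the plane spanned by $o$ and $C_i$. Properties (b) and (c) hold because double points are planar, so $\pi$ is a local embedding at them.

Let $G$ be a pure sheaf on $\PP^2$ with cycle $nD$, where $D=\{y=0\}$ is integral. Its \emph{type} is the Jordan type $\lambda$ of $y$ on the generic stalk $G_\eta$, a partition of $n$. If $(r_1,r_2,\dots)$ is the conjugate partition, then $\End(G_\eta)$ has length $z=\sum r_j^2$. The next estimate is known, see \cite{CL} for Higgs bundles and \cite{Yua} for surfaces. We include a proof.

\begin{lemma}\label{lem:cone}
If $e=\deg D\le2$, then a bounded set of such sheaves of type $\lambda$ has stack dimension at most $(n^2e^2-3ez)/2$.
\end{lemma}

\begin{proof}
Let $V_1$ be the kernel of $y$ on $G$, let $G'=G/V_1$, and let $V_2$ be the kernel of $y$ on $G'$. The $V_j$ are vector bundles of rank $r_j$ on $D\simeq\PP^1$, and $y$ embeds $V_2$ in $V=V_1(D)$. Serre duality on $\PP^2$ and on $D$ gives $\ext^2(G',V_1)=\ext^1_D(V_2,V)$. Call this number $c$. By Riemann--Roch,
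\[
\ext^1(G',V_1)-\hom(G',V_1)=e^2r_1(n-r_1)+c.
\]
Fix $G'$. The sequences $\ses{V_2}{V}{Q}$ on $D$ form a stack of dimension
\[
-\chi_D(Q,Q)-\chi_D(Q,V_2)=-r_1^2+\chi_D(V_2,V).
\]
Its fiber over $V$ is open in $\Hom(V_2,V)$, so it has dimension $\chi_D(V_2,V)+c$. The possible $V_1$ with given $c$ thus have stack dimension at most $-r_1^2-c$. So passing from $G'$ to $G$ adds at most $e^2r_1(n-r_1)-r_1^2$. Induction gives the bound $e^2(n^2-z)/2-z$, which is the stated one for $e=1,2$.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let $Y\subset\Ms(dm+\chi)$ be an irreducible family of sheaves with cycle $\Gamma$. Then
\[
\dim Y\le\binom{d-1}2-h(\Gamma)+d-d_0+\epsilon,
\]
where $\epsilon=0$, $2$ or $4$ according as $\max n_i$ is at most $4$, is $5$, or is $6$.
\end{lemma}

\begin{proof}
We write the members of $Y$ as pairs $(G,\f)$, and we shrink $Y$ freely. Let $G_i$ be the stalk of $G$ at the generic point of $\pi(C_i)$. Let $\lambda_i$ be its type, $z_i$ the length of $\End(G_i)$, and $U_i$ the Jacobson radical of $\End(G_i)$.

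\smallskip\noindent
\emph{Step 1: the choice of $G$.}
Filter each $F\in Y$ by its maximal subsheaves supported on $C_1\cup\dots\cup C_j$, and push the filtration forward. Its $i$-th factor varies in a set of stack dimension at most
\[
\frac{n_i^2d_i^2-3d_iz_i}2-\left(\binom{d_i-1}2-p_a(C_i)\right).
\]
For $n_i\ge2$ this is Lemma \ref{lem:cone}. For $n_i=1$ the bound reads $p_a(C_i)-1$. It holds because $d_i\le4$, so that $C_i$ has planar singularities.

For two pure plane sheaves without common components, $\Ext^1$ is a direct sum of local groups whose dimensions are the local intersection numbers of the cycles. Our extensions split locally outside the sets $\pi(C_i\cap C_j)$. So they contribute at most $\sum_{i<j}n_in_j(d_id_j-h_{ij})$. Altogether, the sheaves $G$ form a set of stack dimension at most
\begin{equation}\label{eq:G}
\tfrac12d^2-\tfrac32\sum d_iz_i-h(\Gamma).
\end{equation}

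\smallskip\noindent
\emph{Step 2: the choice of $\f$.}
Since $C_i\to\pi(C_i)$ is birational, there is a local section $f_i$ of $\O_H(1)$ such that $w=x-f_i$ vanishes at the generic point of $C_i$. Then $w$ acts nilpotently on $G_i$. We claim that $w\in U_i$.

If the parts of $\lambda_i$ are distinct, then $U_i$ contains every nilpotent element. If $\lambda_i=(1,\dots,1)$, then the equation of a general cone over $C_i$ annihilates the generic stalk of $F$. These equations generate the ideal of $C_i$ there, so $w$ acts as zero. This covers $n_i\le3$.

If $n_i\ge4$, then $C_i$ is a line $y=w=0$ with $y,w$ linear, and $y=0$ is a general plane through it. So no member of the pencil has a $j$-th power of larger rank than $y^j$. Differentiating $(y+tw)^j$ at $t=0$ gives $y^{j-1}w(\ker y^j)\subset\operatorname{im}y^j$. Thus $w$ acts as zero on all the spaces $\ker y^j/(\ker y^{j-1}+y\ker y^{j+1})$. The non-zero ones are the simple $\End(G_i)$-modules, and the claim follows.

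Let $\cU\subset\mathcal End(G)$ consist of the local sections that lie in $U_i$ at each generic point. By the claim, two choices of $\f$ for the same $G$ differ by an element of $\H^0(\cU(1))$. Let $\cU_j\subset\cU$ be the kernel of $(\ad\f)^j$. A section of $\cU_1$ is a nilpotent endomorphism of $F$, so $\H^0(\cU_1)=0$. The sheaf $(\cU_j/\cU_{j-1})(1-j)$ embeds in $\cU_1$, so it has no sections either. Each twist by $\O(1)$ raises $\h^0$ by at most the multiplicity. Therefore
\begin{equation}\label{eq:phi}
\h^0(\cU(1))\le\sum_jj\mult(\cU_j/\cU_{j-1})=\sum_id_i\nu_i,\quad\text{where }\nu_i=\sum_{j\ge0}\length\big((\ad w)^jU_i\big).
\end{equation}
The stack dimension $\dim Y-1$ is at most the sum of \eqref{eq:G} and \eqref{eq:phi}. This gives the lemma with $\epsilon$ replaced by $\sum d_i\epsilon_i$, where
\[
\epsilon_i=\nu_i-(n_i-1)-\tfrac32(z_i-n_i).
\]

\smallskip\noindent
\emph{Step 3: the numbers $\epsilon_i$.}
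Fix $i$, and omit it from $\lambda$, $n$, $z$, $\nu$ and $U$. Choose a coefficient field $k$, so that $G_i$ is a $k[y]$-module. The algebra $\End(G_i)$ has the usual grading in which $y$ has degree $2$. The maps from a block of size $p$ to a block of size $q$ have a basis in degrees $|p-q|,|p-q|+2,\dots,p+q-2$. The radical $U$ is the part of positive degree.

For $\lambda=(n)$ we have $\nu=n-1$ and $z=n$, so $\epsilon_i=0$. For other types $z\ge n+2$, so $\nu\le z$ implies $\epsilon_i\le0$. This settles the following cases.
\begin{itemize}
\item $\lambda=(2^a,1^c)$. The dimensions of $U$ in degrees $1,2$ are $2ac,a^2$. So $\nu\le2ac+2a^2\le z$.
\item $\lambda=(p,1^c)$ with $p\ge3$ and $c\ge1$. Here $\dim U=p-1+2c$, and $[U,U]$ is spanned by the central element $y^{p-1}$. So $\nu\le p+2c\le z$.
\item $\lambda=(3,3)$. The dimensions in degrees $2,4$ are $4,4$. So $\nu\le12=z$.
\end{itemize}
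Three types remain. Let $w_1$ be the component of $w$ of degree one.
\begin{itemize}
\item $\lambda=(4,2)$, with $z=10$. The dimensions in degrees $2,4,6$ are $4,3,1$. So $\nu\le8+4+1$ and $\epsilon_i\le2$.
\item $\lambda=(3,2,1)$, with $z=14$. The dimensions in degrees $1,2,3,4$ are $4,4,2,1$. The map $\ad w_1$ from degree $1$ to degree $2$ has a kernel, so it is not onto. So $\nu\le11+6+3+1$ and $\epsilon_i\le4$.
\item $\lambda=(3,2)$, with $z=9$. The dimensions in degrees $1,2,3,4$ are $2,2,2,1$. If $w_1=0$, then $\nu\le7+3$. Otherwise $yw_1\ne0$, and $w,y,yw,y^2$ are independent elements of the kernel of $\ad w$. So $\ad w$ has rank at most $3$ on $U$. Also $w_1^2=cy$ for some $c\in k$. Since $\rank w^3\le\rank y^3=0$, we get $c=0$. Hence $(\ad w_1)^3=0$, and for degree reasons $(\ad w)^3U=0$. So $\nu\le7+3+2$. In both cases $\epsilon_i\le2$.\qedhere
\end{itemize}
\end{proof}

\subsection{The families of cycles}
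Let $b$ be the dimension of the family of cycles of general sheaves in $Z$, and put $h=h(\Gamma)$. For a subcurve $D$ of $\Gamma_{\rm red}$, let $b(D)$ be the dimension of the family in which $D$ moves. Theorem \ref{thm:lower} and Lemma \ref{lem:fiber} give
\begin{equation}\label{eq:key}
b-h+\epsilon\ge c_d+d_0,\qquad\text{where } c_2=6,\quad c_3=c_6=8,\quad c_4=c_5=9.
\end{equation}
Recall that reduced curves of degree $e\le3$ depend on at most $4e$ parameters, and reduced non-planar quartics on at most $16$.

\begin{lemma}\label{lem:quartic}
Let $D\subset\Gamma_{\rm red}$ have degree $4$. If $D$ has at worst double points, then $h(D)\ge2$. Otherwise $b(D)\le13$ and $b(D)-h(D)\le12$.
\end{lemma}

\begin{proof}
The curve $D$ is non-planar, so $p_a(D)\le1$, and the first assertion follows from (c). Let $p$ be a point of multiplicity at least $3$. If $D$ consists of four lines through $p$, then $b(D)\le11$. If not, $D$ consists of $4-e$ lines through $p$ and one component $D_0$ of degree $e$ with multiplicity $e-1$ at $p$. Projecting from $p$, we see that $D_0$ and $p$ span a plane. Hence $b(D)\le3+2(4-e)+(2+2e)=13$. One of the lines leaves this plane, so $h(D)\ge1$ by (a).
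\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:nonred}]
We go through the possible cycles, keeping in mind that $\Gamma_{\rm red}$ is connected. If $d_0\ge3$, then $\epsilon=0$.

\smallskip\noindent
\emph{Case 1: $d_0\le3$.}
If $d_0=1$, then $b+\epsilon\le8$, and $b+\epsilon\le4$ when $d=2$. If $d_0=2$, then $b+\epsilon\le8$ for a conic and $b+\epsilon\le7+2$ for two lines. If $d_0=3$, then $\Gamma_{\rm red}$ is reducible. Either $b\le10$, or $b=11$ and $\Gamma_{\rm red}$ is a conic together with a line outside its plane, so that $h\ge1$. Each of these contradicts \eqref{eq:key}.

\smallskip\noindent
\emph{Case 2: $\Gamma=2D_1+D_2$, where $D_1$ and $D_2$ have degree $2$ and $d_0=4$.}
It suffices to show that $b-h\le11$. Write $h=4h(D_1)+2h'+h(D_2)$, where $h'$ is the sum of the $h_{ij}$ between $D_1$ and $D_2$. We have $b\le15$, and $b\le14$ if there are at least three components. So we may assume that $h\le3$. Then $D_1$ is planar and $h'\le1$.

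Let $h'=1$, so that $h\ge2$. By Lemma \ref{lem:quartic}, either $b\le13$, or $D_2$ is a pair of skew lines, and then $h=3$ and $b\le14$. Let $h'=0$. Then each component of $D_1$ is coplanar with each component of $D_2$. As $\Gamma_{\rm red}$ is non-planar, $D_1$ is a pair of lines, and $D_2$ consists of a line through their common point and another line meeting both. So $b\le7+2+2$.

\smallskip
In all remaining cases $\Gamma=nL+D$, where $L$ is a line, $D$ is a reduced curve of degree $e$ not containing $L$, and $(n,e)=(2,3)$, $(3,3)$ or $(2,4)$. By \eqref{eq:key} it suffices to show that $b-h\le14-n$. Let $\kappa$ be the degree of the projection of $D$ from $L$, so that $h=n\kappa+h(D)$. We have $\kappa\le e-1$. For fixed $D$ the line $L$ depends on at most three parameters. If $\kappa\le e-2$, it is a secant, a tangent or a line through a singular point, so it depends on at most two.

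\smallskip\noindent
\emph{Case 3: $\kappa\ge1$.}
If $e=3$, then $b-h\le15-2n$ for $\kappa=2$ and $b-h\le14-n$ for $\kappa=1$. Let $e=4$. Lemma \ref{lem:quartic} gives $b(D)-h(D)\le14$, and hence $b-h\le12$ for $\kappa\ge2$. It gives the same conclusion for $\kappa=1$ if $D$ has a point of multiplicity at least $3$.

So let $\kappa=1$, and let $D$ have at worst double points. One component $D_0$ of $D$, of degree $e_0$, projects birationally from $L$. In coordinates adapted to $L$ it is parametrized by $(sf:tf:g_1:g_2)$, where $f,g_1,g_2$ are forms in $s,t$ of degrees $e_0-1,e_0,e_0$. This gives $3e_0+1$ parameters. The other components are lines or conics coplanar with $L$, with $3$ or $6$ parameters. So $(L,D)$ lies in an irreducible family of dimension $4+13=17$. For the general member of that family, $D$ is a disjoint union of smooth rational curves, and then $h(D)\ge3$ by (c). Thus either $b=17$ and $h\ge5$, or $b\le16$ and $h\ge4$.

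\smallskip\noindent
\emph{Case 4: $\kappa=0$.}
Every component of $D$ is coplanar with $L$. By hypothesis, a plane through $L$ contains a part of $D$ of degree at most $2$. Let $s$ be the number of points of $L\cap D$, and let $c$ be the number of planes through $L$ that contain two lines of $D$. Choosing in turn $L$, the points, the planes and the curves, we find
\[
b\le4+s+2e-c.
\]
If $h+c\ge s+e-4$, then $b-h\le8+e\le14-n$ and we are done.

Suppose that $D$ has a smooth conic $Q$ as a component. Any other component $D_j$ meets $Q$ in a subscheme of $D_j\cap L$. By (b), the pair $Q,D_j$ contributes to $h$ at least $\deg D_j$ plus the number of points of $D_j\cap L$ outside $Q$. Hence $h\ge(e-2)+(s-2)$, as required. If $D$ consists of lines, then $h+c$ is at least the number of pairs of them that meet $L$ at different points. This number is at least $s+e-4$ unless $(e,s)=(4,1)$.

In that last case $\Gamma_{\rm red}$ consists of five concurrent lines and $b\le13$, so it suffices to improve Lemma \ref{lem:fiber} by one. Order the components so that $C_1,C_2,C_3$ are non-coplanar lines of $D$. Step 1 of that proof allows stack dimension $-3+3=0$ for the subsheaf of $F$ supported on these three lines. Now the subsheaf $F'$ supported on $C_1\cup C_2$ is either a line bundle on this curve or a direct sum of line bundles on $C_1$ and $C_2$. These possibilities have stack dimensions $-1$ and $-2$, and $\ext^1_{\PP^3}(\O_{C_3}(a),F')$ equals $1$ and $2$ respectively. So the subsheaf supported on the three lines varies in a set of stack dimension at most $-1$. This is the required improvement.
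\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The locally cyclic sheaves form an open subset $\M^\circ\subset\Ms(dm+\chi)$. They are the stable line bundles on curves, and their supports vary in flat families. Line bundles extend along deformations of a curve, so the support map from $\M^\circ$ to the Hilbert scheme is smooth, with fibers of dimension $p_a$. In particular the arithmetic genus of the support is locally constant on $\M^\circ$.

Let $P\cup R$ be a nodal curve with two smooth components meeting in $s$ points. A line bundle $F$ on it is stable if and only if
\begin{equation}\label{eq:stable}
\chi(F|_R)-s<\frac{\chi\deg R}d<\chi(F|_R).
\end{equation}
For $s=2$ this always has a solution. For $s=1$ it determines exactly one multidegree if $d\nmid\chi\deg R$, and it has no solution otherwise.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:curves}, a smooth connected non-planar curve of degree $d\le6$ is either non-special of genus $g\le d-3$ or canonical of genus $4$. It is classical that each of these families is non-empty (\cite[IV.6]{Har77}) and irreducible of dimension $4d$. Hence $\bP$ and the $\bS_g$ are irreducible of the stated dimensions, and together they contain all smoothable sheaves. By \eqref{eq:stable}, $\bL$ and $\bQ$ are non-empty exactly under the stated conditions on $\chi$, and they are then irreducible. Their dimensions are $20+3$ and $26+6$ for $\bL$, and $24+3$ for $\bQ$.

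Let $Z$ be an irreducible component, and let $F\in Z$ be a general sheaf, lying on no other component. If $F$ is planar, then $Z=\bP$ by Lemma \ref{lem:bertini}. Assume that $F$ is not planar. If its reduced support contains no plane curve of degree at least $4$, then its cycle is reduced by Proposition \ref{prop:nonred}. So $F$ is smoothable by Lemma \ref{lem:curves} and Proposition \ref{prop:red}, and $Z$ is one of the $\bS_g$.

Otherwise there is a plane for which $1\le r\le d-4\le2$. By Proposition \ref{prop:plane}, the general sheaf in $Z$ is then a line bundle on a connected nodal curve $P\cup R$ with $\deg P\ge4$. Apart from the curves defining $\bL$ and $\bQ$, there are two possibilities: a plane quartic with a conic meeting it twice, and a plane quartic with two skew lines meeting it. Both of these families of curves have dimension $17+6=23$. But the Hilbert scheme has dimension at least $\chi(N_C)=24$ at a nodal sextic $C$, and the support map is open. So these two families give no component, and $Z$ is $\bL$ or $\bQ$.

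It remains to see that no set in the list contains another. An inclusion would force the general supports to have the same arithmetic genus. For $d=5$ the genera of $\bS_g$, $\bL$, $\bP$ are $g\le2$, $3$, $6$. For $d=6$ the genera of $\bS_g$, $\bQ$, $\bL$, $\bP$ are $g\le4$, $3$, $6$, $10$. For $d\le4$ they are also distinct. So the only pair to consider is $\bS_3$ and $\bQ$. These are distinct and both have dimension $27$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ss}]
We argue as in \cite[Lemma 13]{JMT}, where $\chi=0$. Every point of $\M(dm+\chi)$ is represented by a direct sum of stable sheaves of slope $\chi/d$. Given components $Z_1,\dots,Z_k$ of the stable loci, general sheaves $F_i\in Z_i$ have disjoint supports, because each $Z_i$ is invariant under projective transformations. Every small deformation of $\bigoplus F_i$ is then a direct sum of deformations of the $F_i$. So these sums are dense in a component, which determines the $Z_i$ up to order. The table follows by counting. For example, when $\chi=0$ the stable loci have $1,1,2,3,4,6$ components in degrees $1,\dots,6$.
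\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
For $d\le6$ the stated condition says exactly that $\bL$ and $\bQ$ are absent from Theorem \ref{thm:main}. Let $d\ge7$, and let $C$ be the union of a smooth plane curve of degree $d-2$ and a smooth conic, meeting at two nodes. By \eqref{eq:stable}, $C$ carries a stable line bundle $F$ with $\chi(F)=\chi$. If $F$ were smoothable, there would be a smooth connected space curve of degree $d$ and genus $p_a(C)=\binom{d-3}2+1$. This genus is less than that of a plane curve. It exceeds Castelnuovo's bound $(d-2)^2/4$ for non-planar curves (\cite[Theorem IV.6.4]{Har77}) by $(d-4)(d-6)/4>0$. So $F$ is not smoothable.
\end{proof}

\end{document}
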